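\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\proof}{\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\finex}{\hfill$\Diamond$}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\HH}{\widehat H}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Evaluation modules of affine Hecke algebras\\ and the Serre relations}
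\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Leclerc--Nazarov--Thibon criterion for the irreducibility of an induction
product of evaluation modules is given a short elementary proof, for any number
of factors. The proof is an induction on the degree, driven by one inequality
which follows from the Serre relations for characters.
\end{abstract}

\section{Introduction}\label{S1}

Let $F$ be a non-Archimedean local field whose residue field has $q$ elements.
The representations of $GL(m,F)$ generated by their Iwahori-fixed vectors are
governed by the affine Hecke algebra $\HH_m(q)$, and parabolic induction
corresponds to a product $\odot$ of modules over these algebras. It is in
general hard to tell whether a product of simple modules is again simple.
Leclerc, Nazarov and Thibon \cite{LNT} settled the question for evaluation
modules, and our purpose is to give a simple proof of their result.

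Fix $t\in\C^*$, not a root of unity, and write $\HH_m=\HH_m(t)$. For a partition
$\alpha$ of $m$ and $z\in\C^*$, let $S_\alpha(z)$ be the corresponding
evaluation module of $\HH_m$ (see \S\ref{S24}). Partitions are completed by
infinitely many zero parts. It is classical that $S_\alpha(z)\odot S_\beta(w)$
is simple when $z/w\notin t^\Z$. The remaining case is the main theorem of
\cite{LNT}.

\begin{theorem}\label{T1}
Suppose that $z/w=t^c$ with $c\in\Z$, and put
\[
I=\{c+\alpha_k-k+1\mid k\ge1\},\qquad J=\{\beta_k-k+1\mid k\ge1\}.
\]
List the elements of the symmetric difference of $I$ and $J$ in increasing
order, and replace each of them by $\pl$ if it lies in $I$ and by $\mi$ if it
lies in $J$. Then $S_\alpha(z)\odot S_\beta(w)$ is reducible if and only if the
resulting word has a subsequence, not necessarily consecutive, equal to

\smallskip
{\rm (i)} $\pl\mi\pl$, in the case $c>0$;

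{\rm (ii)} $\mi\pl\mi$, in the case $c<0$;

{\rm (iii)} $\pl\mi\pl\mi$ or $\mi\pl\mi\pl$, in the case $c=0$.
\end{theorem}

The second theorem of \cite{LNT} reduces longer products to this one.

\begin{theorem}\label{T2}
Let $S_1,\ldots,S_r$ be evaluation modules, with arbitrary partitions and
arbitrary parameters in $\C^*$. Then $S_1\odot\cdots\odot S_r$ is simple if and
only if $S_k\odot S_l$ is simple for all $k<l$.
\end{theorem}

In \cite{LNT}, Theorem~\ref{T1} is deduced from the geometric identification of
the simple modules with the dual canonical basis, together with crystal bases
and quantum Pl\"ucker relations. Theorem~\ref{T2} is obtained there through
quantum affine algebras, by an $R$-matrix argument from \cite{KMT,NT}. Other
routes are known. Molev \cite{Mo} proved a Yangian version of Theorem~\ref{T1}
with Gelfand--Tsetlin bases. General results of the type of Theorem~\ref{T2}
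follow from the work of Hernandez \cite{He} and of Kang, Kashiwara, Kim and Oh
\cite{KKKO}. The work closest to ours is that of Lapid and M\'{\i}nguez
\cite{LM}, who treat the product of a ladder representation with any irreducible
one, and also longer products of ladders. These results are more general than
the two theorems above. They rest on Jacquet modules, the classification by
multi-segments, the Zelevinsky involution and intertwining operators.

The proof below needs no classification of simple modules, no intertwining
operators or $R$-matrices, and no canonical bases. Apart from the textbook facts
listed in Section~\ref{S2}, it uses only the representation theory of $\Sl_2$.
Given a product $P$ and an integer $i$, we delete the corner of content $i$ from
every Young diagram which has one, and get a smaller product $\partial_iP$. The
composition factors of $\partial_iP$ count certain composition factors of $P$.
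The main point is that they count \emph{all} of them, provided that a cell of
content $i$ can be added to none of the diagrams. For two factors, this reduces
the problem to the case where the symmetric difference of $I$ and $J$ is an
interval, and there a few lines suffice. Theorem~\ref{T2} follows in one
paragraph, independently of Theorem~\ref{T1}.

The individual tools are not new. Removing a letter as often as possible is the
method of \cite{GV,Ja,Mi}, and we take from \cite{LM} the idea of combining it
with a comparison of submodules and quotients. The inequality of
Proposition~\ref{P4} is a known property of the crystal $B(\infty)$ \cite{KS};
for modules it expresses that the ``jump'' of \cite{Gr,LV} is non-negative. We
prove it directly, by the usual $\Sl_2$ argument for the Lefschetz property of
truncated polynomial rings \cite{St,Wa}. Our contribution is to notice that this
inequality is sharp for products of evaluation modules in the situation just
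described, and that this is enough to carry out the whole induction.

Section~\ref{S2} collects the background on characters. In Section~\ref{S3} we
prove the inequality and compare $P$ with $\partial_iP$. Section~\ref{S4}
rephrases the condition of Theorem~\ref{T1}, and Section~\ref{S5} contains the
proofs of the two theorems. In Section~\ref{S6} we recall how they translate
into the statement of \cite{LNT} about quantum flag minors.

\section{Characters of affine Hecke algebras}\label{S2}

\subsection{}\label{S21}
The algebra $\HH_m$ is generated over $\C$ by elements $T_1,\ldots,T_{m-1}$
satisfying the braid relations of type $A$, and by commuting invertible elements
$y_1,\ldots,y_m$, with
\[
(T_k-t)(T_k+1)=0,\qquad T_ky_kT_k=t\,y_{k+1},\qquad
T_ky_l=y_lT_k\quad(l\ne k,k+1).
\]
We put $\HH_0=\C$. All modules are finite-dimensional, and composition factors
are always counted with multiplicity. The product $M\odot N$ is the module
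induced from $M\otimes N$ along $\HH_m\otimes\HH_n\subset\HH_{m+n}$. It is
associative and exact in each argument, and its unit is the $\HH_0$-module $\C$.

Rescaling all the $y_k$ by the same constant is compatible with $\odot$.
Moreover, if the eigenvalues of the $y_k$ on several simple modules lie in
pairwise distinct cosets of $t^\Z$, one coset for each module, then their
product is simple and does not depend on the order of the factors, up to
isomorphism (\cite{Ze}, 8.7; \cite{Gr}, \S6). So both theorems reduce to the
case of a single coset, and from now on all the eigenvalues of the $y_k$ lie in
$t^\Z$.

\subsection{}\label{S22}
For an $\HH_m$-module $M$ and a word $u=i_1\cdots i_m$ with letters in $\Z$, let
$M_u$ be the simultaneous generalized eigenspace of $y_1,\ldots,y_m$ for the
eigenvalues $t^{i_1},\ldots,t^{i_m}$. We call $u$ a \emph{word of $M$} if
$M_u\ne0$. The character $\ch M=\sum_u(\dim M_u)\,u$ is additive on exact
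sequences. We shall use the following standard facts. They can be found in
\cite{Gr,GV}, and all except (F2) are conveniently gathered in \cite{Va}, \S5.
See also \cite{Kl} for the degenerate algebra.

\begin{itemize}
\item[(F1)] $\ch(M\odot N)$ is the shuffle product of $\ch M$ and $\ch N$.

\item[(F2)] The characters of the simple modules are linearly independent.

\item[(F3)] (Kato \cite{Ka}.) For $i\in\Z$ and $n\ge0$ there is a simple
$\HH_n$-module $K(i^n)$ with character $n!\,i^n$, where $i^n$ is the word
$i\cdots i$ of length $n$.

\item[(F4)] (Serre relations.) For every module $M$ and all words $u,v$,
\[
\begin{array}{ll}
\dim M_{u\,ij\,v}=\dim M_{u\,ji\,v} & \mbox{if }|i-j|>1,\\[1mm]
\dim M_{u\,iij\,v}-2\dim M_{u\,iji\,v}+\dim M_{u\,jii\,v}=0 & \mbox{if }|i-j|=1.
\end{array}
\]

\item[(F5)] Let $A$ and $B$ be simple, and let $M$ be a non-zero quotient of
$A\odot B$ or a non-zero submodule of $B\odot A$. Then $uv$ is a word of $M$
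whenever $u$ is a word of $A$ and $v$ is a word of $B$.
\end{itemize}

By restriction, (F4) is only a statement about $\HH_2$ and $\HH_3$, where the
simple modules concerned have characters $ij+ji$ in the first case, and
$2\,iij+iji$ or $iji+2\,jii$ in the second. Fact (F5) is Frobenius reciprocity,
since $B\odot A$ is also the module coinduced from $A\otimes B$.

By (F1) and (F2), permuting the factors of a product does not change its
composition factors. In particular, if $M\odot N$ is simple then
$M\odot N\simeq N\odot M$. Note also that (F2) holds for
$\HH_k\otimes\HH_n$, whose simple modules are the tensor products of simple
modules.

\subsection{}\label{S23}
Let $\Omega\subset\Z$ and let $M$ be a non-zero $\HH_m$-module. Let $n$ be
maximal such that some word of $M$ has its last $n$ letters in $\Omega$, and let
$M^\Omega$ be the sum of the spaces $M_u$ for all such words $u$. It is a module
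over $\HH_{m-n}\otimes\HH_n$, because the symmetric polynomials in
$y_{m-n+1},\ldots,y_m$ are central in this subalgebra. The next lemma is well
known (see \cite{GV} and \cite{Ja}, Lemma~2.1.2).

\begin{lemma}\label{L3}
If $M$ is simple, then so is $M^\Omega$.
\end{lemma}

\proof
Take a simple submodule $A\otimes B$ of $M^\Omega$. By the maximality of $n$, no
word of $A$ ends with a letter of $\Omega$. So among the shuffles of a word $u$
of $A$ with a word $v$ of $B$, only the concatenation $uv$ has its last $n$
letters in $\Omega$. Since $M$ is a quotient of $A\odot B$, (F1) gives
$\dim M^\Omega\le\dim(A\otimes B)$.
\cqfd

\subsection{}\label{S24}
The $T_k$ generate the finite Hecke algebra $H_m$, whose simple modules
$S_\alpha$ are indexed by the partitions of $m$, with $T_k$ acting on $S_{(m)}$
by $t$. The evaluation module $S_\alpha(z)$ is the simple $\HH_m$-module
obtained from $S_\alpha$ by letting $y_1$ act by $z$. By the seminormal form
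\cite{Ch,Ra}, $S_\alpha(t^a)$ has a basis indexed by the standard tableaux of
shape $\alpha$. On each basis vector $y_k$ acts by $t^i$, where $i$ is the
content $a+\mbox{column}-\mbox{row}$ of the cell containing $k$.

We encode the pair $(\alpha,a)$ by the set $I=\{a+\alpha_k-k+1\mid k\ge1\}$,
which we call a \emph{diagram of charge $a$}, and we write
$S(I)=S_\alpha(t^a)$. The empty partition gives the half-line $\Z_{\le a}$ and
the module $\C$. Say that an integer $i$ is
\[
\mbox{\emph{addable} for $I$ if } i\in I,\ i+1\notin I,\qquad
\mbox{\emph{removable} for $I$ if } i\notin I,\ i+1\in I.
\]
Adding a cell of content $i$ to $\alpha$ amounts to moving an element of $I$
from $i$ to the vacant place $i+1$. Thus $\ch S(I)$ is the sum of all the words
$i_1\cdots i_m$ such that the successive moves $i_k\to i_k+1$ lead from
$\Z_{\le a}$ to $I$. If $i$ is removable for $I$, let $\partial_iI$ be obtained
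from $I$ by moving $i+1$ back to $i$. Otherwise put $\partial_iI=I$. We record
three consequences.

\begin{itemize}
\item[(E1)] Every non-empty word of $S(I)$ begins with $a$, and no word has two
equal consecutive letters.

\item[(E2)] Some word of $S(I)$ ends with $i$ if and only if $i$ is removable.
In that case the sum of these words is $\ch S(\partial_iI)\cdot i$.

\item[(E3)] If $m_j$ is the number of letters $j$ in a word of $S(I)$, then
\[
2m_i-m_{i-1}-m_{i+1}=[i=a]+[i+1\in I]-[i\in I].
\]
\end{itemize}
Here a bracket is $1$ if the enclosed statement is true and $0$ otherwise. To
see (E3), count the arrivals at $j$ and the departures from $j$. This gives
$m_{j-1}-m_j=[j\in I]-[j\le a]$, and it remains to subtract the case $j=i$ from
the case $j=i+1$.

\section{Removal of a letter}\label{S3}

\subsection{}\label{S31}
For a non-zero module $M$, let $\eps_i(M)$ be the largest $n$ such that a word
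of $M$ ends with $i^n$, and let $\eps_i^*(M)$ be the largest $n$ such that a
word of $M$ begins with $i^n$.

\begin{proposition}\label{P4}
Let $u$ be a word of $M$, and let $m_j$ be the number of letters $j$ in $u$.
Then for every $i\in\Z$,
\[
\eps_i(M)+\eps_i^*(M)\ \ge\ 2m_i-m_{i-1}-m_{i+1}.
\]
\end{proposition}

\proof
Let $j_1,\ldots,j_s$ be the letters of $u$ other than $i$, read from left to
right. Define a linear form $\phi$ on $\C[x_0,\ldots,x_s]$ by
\[
\phi(x_0^{k_0}\cdots x_s^{k_s})=\dim M_v,\qquad
v=i^{k_0}j_1\,i^{k_1}j_2\cdots j_s\,i^{k_s},
\]
the value being $0$ if $v$ is not of the same length as $u$. Then $\phi$ is
non-zero in degree $m_i$. Put
\[
d_0=\eps_i^*(M),\qquad d_l=[\,j_l=i\pm1\,]\quad(1\le l\le s),\qquad
d_{s+1}=\eps_i(M).
\]
By (F4) and the definition of $d_0$ and $d_{s+1}$, the form $\phi$ vanishes on
the ideal generated by
\[
x_0^{d_0+1},\qquad (x_l-x_{l-1})^{d_l+1}\quad(1\le l\le s),\qquad
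x_s^{d_{s+1}+1}.
\]
Substituting $U_0=x_0$, $U_l=x_l-x_{l-1}$ and $U_{s+1}=-x_s$, we may therefore
pull $\phi$ back to
\[
V=\bigotimes_{l=0}^{s+1}\C[U_l]/(U_l^{d_l+1}).
\]
It is still non-zero in degree $m_i$, and it vanishes on the multiples of
$E=U_0+\cdots+U_{s+1}$.

Now $\C[U]/(U^{d+1})$ is the simple $\Sl_2$-module of dimension $d+1$, with
multiplication by $U$ as raising operator and $U^k$ of weight $2k-d$. Hence $V$
is an $\Sl_2$-module with raising operator $E$, and its component of degree
$m_i$ has weight $2m_i-\sum_ld_l$. In a finite-dimensional $\Sl_2$-module, every
vector of positive weight is in the image of $E$. It follows that
\[
2m_i\ \le\ \sum_ld_l\ =\ \eps_i^*(M)+m_{i-1}+m_{i+1}+\eps_i(M),
\]
as required.
\cqfd

\subsection{}\label{S32}
Let $I_1,\ldots,I_r$ be diagrams of charges $a_1,\ldots,a_r$, let $i\in\Z$, and
put
\[
P=S(I_1)\odot\cdots\odot S(I_r),\qquad
\partial_iP=S(\partial_iI_1)\odot\cdots\odot S(\partial_iI_r).
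\]
Let $n$ be the number of indices $k$ such that $i$ is removable for $I_k$.

\begin{proposition}\label{P5}
{\rm (i)} We have $\eps_i(P)=n$, and the number of composition factors $L$ of
$P$ with $\eps_i(L)=n$ is equal to the length of $\partial_iP$. In particular,
if $P$ is simple then so is $\partial_iP$.

\smallskip\noindent
{\rm (ii)} If $i$ is addable for none of the $I_k$, then $P$ and $\partial_iP$
have the same length.
\end{proposition}

\proof
(i) By (F1), (E1) and (E2), a word of $P$ ends with at most $n$ letters $i$, and
\[
\ch P^{\{i\}}=\ch(\partial_iP)\cdot n!\,i^n=\ch\bigl(\partial_iP\otimes K(i^n)\bigr).
\]
By (F2) and (F3), $P^{\{i\}}$ has the same length as $\partial_iP$. On the other
hand, $P^{\{i\}}$ is filtered by the modules $L^{\{i\}}$, where $L$ runs over
the composition factors of $P$ with $\eps_i(L)=n$. These modules are simple by
Lemma~\ref{L3}.

(ii) Let $L$ be any composition factor of $P$, and let $e$ be the number of
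indices $k$ with $a_k=i$. By (F1) and (E1), $\eps_i^*(L)\le e$. Since $i$ is
never addable, adding up (E3) over the factors shows that every word of $P$
satisfies $2m_i-m_{i-1}-m_{i+1}=e+n$. Proposition~\ref{P4} now gives
$\eps_i(L)\ge n$. So (i) counts all the composition factors of $P$.
\cqfd

\begin{example}{\rm
Suppose that the $I_k$ are all equal. A removable integer is then addable for
none of them. Applying (ii) until no cell is left, we see that every power
$S_\alpha(z)\odot\cdots\odot S_\alpha(z)$ is simple.
\finex}
\end{example}

\section{Separated sets}\label{S4}

For two diagrams $I$ and $J$, let $\sigma(I,J)$ be the word in $\pl$ and $\mi$
defined as in Theorem~\ref{T1}. Its number of $\pl$ minus its number of $\mi$ is
the difference $c$ of the charges of $I$ and $J$. Following Leclerc and
Zelevinsky \cite{LZ}, who say ``weakly separated'', we call a word in $\pl$ and
$\mi$ \emph{separated} if it is of the form
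\[
\pl^f\mi^g\pl^h\quad\mbox{or}\quad\mi^f\pl^g\mi^h,\qquad f,h\ge0,\quad g\ge f+h.
\]
We say that $I$ and $J$ are separated if $\sigma(I,J)$ is. A \emph{run} is a
maximal block of consecutive equal signs.

\begin{lemma}\label{L7}
The following conditions on $\sigma=\sigma(I,J)$ are equivalent.

\smallskip
{\rm (a)} $\sigma$ is not separated.

{\rm (b)} $\sigma$ contains a block of consecutive signs $\pl^f\mi^g\pl^h$ or
$\mi^f\pl^g\mi^h$ with $f,g,h\ge1$ and $g<f+h$.

{\rm (c)} $\sigma$ has a subsequence of the kind specified in
Theorem~{\rm\ref{T1}}.
\end{lemma}

\proof
If $\sigma$ has at most two runs, all three conditions fail. If it has three
runs, say $\sigma=\pl^f\mi^g\pl^h$, each condition says that $c=f+h-g$ is
positive; the case of opposite signs is symmetric. If it has at least four runs,
(a) and (c) clearly hold. So does (b): of two adjacent interior runs one is no
longer than the other, hence shorter than its two neighbours together.
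\cqfd

\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{S5}

\subsection{}\label{S51}
{\bf Proof of Theorem~\ref{T1}.\ }
By Lemma~\ref{L7}, we must show that $P=S(I)\odot S(J)$ is simple if and only if
$\sigma=\sigma(I,J)$ is separated. We prove this for all pairs of diagrams, by
induction on the total number of cells. Both properties are unaffected by
exchanging $I$ and $J$.

Suppose first that some $i$ is removable for one of the diagrams and addable for
neither. Then $\partial_i$ acts on both $I$ and $J$ as the transposition of $i$
and $i+1$. These two places do not carry opposite signs, so $\sigma$ is
unchanged. We conclude by Proposition~\ref{P5}~(ii) and the induction
hypothesis.

If there is no such $i$, the function $x\mapsto[x\in I]+[x\in J]$ is
non-increasing on $\Z$. Hence the signs of $\sigma$ occupy an interval of $\Z$,
the integers to its left lie in both diagrams, and those to its right lie in
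neither. If the places $i,i+1$ carry $\pl\mi$, then $i$ is removable for $J$
only. If they carry $\mi\pl$, it is removable for $I$ only. In both cases,
applying $\partial_i$ deletes these two signs from $\sigma$. We now distinguish
two cases.

\medskip\noindent
{\it The word $\sigma$ is separated.}
If it has at most two runs, one of $I$ and $J$ is a half-line, and $P$ is simple
because one of its factors is $\C$. This includes the case of no cells.
Otherwise we may assume that $\sigma=\pl^f\mi^g\pl^h$ with $f,h\ge1$ and
$g\ge f+h\ge2$. Let $i$ and $j=i+g$ be the last places of the first and second
runs. Then $i$ is removable for $J$ only and $j$ is removable for $I$ only. The
words $\pl^{f-1}\mi^{g-1}\pl^h$ and $\pl^f\mi^{g-1}\pl^{h-1}$ are separated, so
$\partial_iP$ and $\partial_jP$ are simple by induction.

By Proposition~\ref{P5}~(i), exactly one factor of a composition series of $P$
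has a word ending with $i$, and exactly one has a word ending with $j$. They are
the same factor. Indeed, by (F1) some factor has a word $u\,ji$, and since
$j-i\ge2$ it also has the word $u\,ij$, by (F4). Now let $N$ be a non-zero
proper submodule of $P$. By (F5), $N$ has a word ending with $j$ and $P/N$ has a
word ending with $i$. This is impossible for a composition series passing
through $N$. Hence $P$ is simple.

\medskip\noindent
{\it The word $\sigma$ is not separated.}
We may assume that it contains a block $\pl^f\mi^g\pl^h$ as in
Lemma~\ref{L7}~(b). If $g\ge2$, then $f\ge2$ or $h\ge2$. Deleting the pair of
opposite signs on the corresponding side leaves a block which still satisfies
(b). So some $\partial_iP$ is reducible by induction, and $P$ is reducible by
Proposition~\ref{P5}~(i).

If $g=1$, three consecutive places $i$, $j=i+1$ and $i+2$ carry $\pl\mi\pl$.
Among these places $I$ contains $i$ and $i+2$, while $J$ contains only $i+1$.
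Take $\Omega=\{i,j\}$. The only element of $\Omega$ removable for $I$ is $j$,
the only one removable for $J$ is $i$, and none is removable for $\partial_jI$
or $\partial_iJ$. Therefore, by (E2) and (F1),
\[
\ch P^\Omega=\ch\bigl(S(\partial_jI)\odot S(\partial_iJ)\bigr)\cdot(ij+ji).
\]
The words $ij$ and $ji$ are the characters of the modules $S_{(2)}(t^i)$ and
$S_{(1,1)}(t^j)$. By (F2), $P^\Omega$ has length at least $2$, and by
Lemma~\ref{L3}, $P$ is reducible.
\cqfd

\begin{example}{\rm
Take $I=\Z_{\le0}\cup\{1,4\}$ and $J=\Z_{\le0}\cup\{2,3\}$, so that
$P=S_{(2)}(t^2)\odot S_{(1,1)}(t^2)$ and $\sigma=\pl\mi\mi\pl$. Here
\[
\ch P=2\cdot2231+2\cdot2213+2321+2123 .
\]
The words ending with $1$ all belong to one composition factor, and so do those
ending with $3$. The Serre relation between $2231$ and $2213$ shows that $P$ is
simple. Now take $I=\Z_{\le0}\cup\{1,3\}$ and $J=\Z_{\le0}\cup\{2,4\}$, so that
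$P=S_{(1)}(t^2)\odot S_{(2,1)}(t^2)$ and $\sigma=\pl\mi\pl\mi$. For
$\Omega=\{1,2\}$ we find $\ch P^\Omega=23\cdot(12+21)$, and $P$ is reducible.
\finex}
\end{example}

\subsection{}\label{S52}
{\bf Proof of Theorem~\ref{T2}.\ }
Write $S_k=S(I_k)$ and $P=S_1\odot\cdots\odot S_r$. If $P$ is simple, it remains
so when the factors are permuted to make $S_k$ and $S_l$ adjacent. Then
$S_k\odot S_l$ is simple, by the exactness of $\odot$.

For the converse, assume that all the $S_k\odot S_l$ with $k<l$ are simple, and
argue by induction on the total number of cells. We discard the factors equal to
$\C$. If none is left there is nothing to prove. Otherwise choose $i$ which is
removable for $n\ge1$ of the diagrams. By Proposition~\ref{P5}~(i) applied to
each pair, the diagrams $\partial_iI_k$ again satisfy the assumption, so
$\partial_iP$ is simple by induction. If $n=r$, then $P$ is simple by
Proposition~\ref{P5}~(ii). If $n<r$, let $B$ be the product of the $n$ factors
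for which $i$ is removable, and let $A$ be the product of the others. Both are
simple by induction. Since $S_k\odot S_l\simeq S_l\odot S_k$ for all $k,l$, we
have
\[
P\simeq A\odot B\simeq B\odot A .
\]
The module $B$ has a word ending with $i^n$. By (F5), so does every non-zero
submodule and every non-zero quotient of $P$. But by Proposition~\ref{P5}~(i),
only one composition factor of $P$ has such a word. Hence $P$ is simple.
\cqfd

\section{Products of quantum flag minors}\label{S6}

We end with the form of the result which concerns the Berenstein--Zelevinsky
conjecture. The passage to it is the one made in \cite{LNT}, and the facts
quoted here play no role in the preceding sections.

Let ${\cal B}_v$ be the dual canonical basis of the quantized coordinate ring of
the unipotent group of type $A_\infty$. It contains the quantum flag minor
$\langle I\rangle$ of every diagram $I$ \cite{BZ}, and its structure constants
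lie in $\N[v,v^{-1}]$ \cite{Lu91}. At $v=1$ the ring becomes the Grothendieck
ring of the modules of \S\ref{S21}, the basis ${\cal B}_v$ becomes the basis of
simple modules \cite{Ar,CG,Lu90}, and $\langle I\rangle$ becomes the class of
$S(I)$ \cite{BZ,Ch}. Finally, $\langle I\rangle$ and $\langle J\rangle$ commute
up to a power of $v$ exactly when $I$ and $J$ are separated \cite{LZ}.

\begin{corollary}[\cite{LNT}]
A product $\langle I_1\rangle\cdots\langle I_r\rangle$ lies in
$v^\Z{\cal B}_v$ if and only if its factors commute pairwise up to powers of $v$.
\end{corollary}

\proof
By positivity, the product lies in $v^\Z{\cal B}_v$ if and only if it
specializes at $v=1$ to a single basis vector, that is, if and only if
$S(I_1)\odot\cdots\odot S(I_r)$ is simple. By Theorems~\ref{T1} and~\ref{T2} and
Lemma~\ref{L7}, this means that the $I_k$ are pairwise separated.
\cqfd

\end{document}
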